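# Algebraic vertices by straightening: a short proof of the Akopyan–Bárány–Robins theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan, Bárány and Robins proved that the indicator function of a non-convex polytope is an integer combination of indicator functions of simplices spanned by its algebraic vertices. We give a one-page proof. Start with any dissection into simplices, list its vertices with the algebraic ones first, and exchange later vertices for earlier ones as long as possible. An alternating sum over the corners of a thin box shows that every non-algebraic vertex has cancelled. The proof uses neither sections nor induction on the dimension, and it gives a formula for the coefficients.

## 1. The theorem

We work in $\mathbb R^d$, $d\ge 1$, with the notions of [ABR]. The indicator function of a set $A$ is $[A]$. A *generalized polyhedron* is a finite union of convex polyhedra, and a *generalized polytope* is a bounded one. A *polyhedral function* is a finite real linear combination of indicator functions of convex polyhedra.

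Every polyhedral function is constant on the *chambers* of some finite set of hyperplanes, that is, on the components of the complement of their union. Identities between polyhedral functions are meant almost everywhere, or equivalently outside finitely many hyperplanes. Accordingly, all simplices are $d$-dimensional.

The *tangent cone* $f_v$ of a polyhedral function $f$ at a point $v$ is the function that agrees with $f$ near $v$ and is constant on each open ray from $v$. It depends linearly on $f$. For $f=[P]$ it is the indicator function of the usual tangent cone of $P$.

A *line-cone* is a generalized polyhedron that is a cone and a union of parallel lines. Its boundary lies in finitely many hyperplanes parallel to these lines. Indeed, if it is a union of convex polyhedra $K_i$ and the lines have direction $u$, then it is also the union of the polyhedra $K_i+\mathbb Ru$.

A point $v$ is an *algebraic vertex* of $f$ if $f_v$ is not a real linear combination of indicator functions of line-cones. Write $V(f)$ for the set of algebraic vertices.

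**Theorem 1** ([ABR, Theorems 1 and 1′]). *Let $f$ be a polyhedral function with bounded support, for example the indicator function of a generalized polytope.*

*(a) There is a finite expansion $f=\sum_T\alpha_T[T]$ in which each $T$ is a simplex with all its vertices in $V(f)$. If $f$ is integer-valued, the $\alpha_T$ can be taken to be integers.*

*(b) In every finite expansion of $f$ in indicator functions of simplices, each point of $V(f)$ is a vertex of one of the simplices.*

### Previous work

As recorded in [ABR], Gaifullin [Ga] obtained such an expansion using the larger set of geometric vertices. Gravin, Pasechnik, B. Shapiro and M. Shapiro [GPSS] proved a version with real coefficients under a non-degeneracy assumption, and conjectured that the assumption is unnecessary. They later noted that this conjecture also follows from results of Brion and Vergne [BV].

The only proof of the full theorem that I know is the one in [ABR]. It forms the signed sections of $f$ along hyperplanes and shows that their algebraic vertices are algebraic vertices of $f$. It then decomposes the sections by induction on the dimension and takes pyramids over them from an algebraic vertex.

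### What is new

The contribution of this note is the proof in Section 2. It rests on one observation: **after the standard no-broken-circuit straightening, the last vertex of every surviving simplex is algebraic, whatever order was used.** If the algebraic vertices are listed first, part (a) follows at once.

The tools have classical sources, although we prove all that we use.

- Lemma 2 is the relation among simplices of Alekseyevskaya, Gelfand and Zelevinsky; see [Al, §4].
- Our reduced simplices are the no-broken-circuit bases of matroid theory, and Step 1 is the usual straightening argument, as in [BV, §4].
- The box sum is an elementary counterpart of the iterated residues that Szenes [Sz] showed to be dual to those bases. Iterated boundaries play a similar role in [BD, §6].

Section 3 compares the two proofs and records the coefficient formula. An independent appendix gives short proofs of the two companion theorems of [ABR] on unbounded polyhedra.

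## 2. The proof

**Lemma 2 (exchange).** *Let $T$ be a simplex, and let $p$ be a point with barycentric coordinates $\lambda_w$, where $w$ runs over the vertices of $T$. For $\lambda_w\neq0$, let $T_w$ be the simplex obtained from $T$ by replacing $w$ with $p$. Then*
$$[T]=\sum_{w:\ \lambda_w\ne0}\operatorname{sign}(\lambda_w)\,[T_w].$$

*Proof.* Take $x$ on no hyperplane spanned by points among $p$ and the vertices of $T$. Then the ray $x+t(x-p)$, $t\ge0$, can meet the boundary of $T$ only by crossing the relative interior of a facet opposite a vertex $w$ with $\lambda_w\ne0$. It crosses that facet exactly when $x\in T_w$. The crossing is an exit from $T$ if $\lambda_w>0$ and an entry if $\lambda_w<0$. The number of exits minus the number of entries is $[T](x)$. ∎

**The box sum.** Let $v_0,\dots,v_d$ be affinely independent, and put $L_k=\operatorname{aff}(v_0,\dots,v_k)$. Use affine coordinates in which $v_0$ is the origin and $v_1,\dots,v_d$ are the unit vectors. For a polyhedral function $g$ and small $\varepsilon>0$, take the alternating sum over the corners of a thin box centred at $v_0$:
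$$\Delta g=\sum_{s\in\{\pm1\}^d}s_1\cdots s_d\;g(s_1\varepsilon,\,s_2\varepsilon^2,\,\dots,\,s_d\varepsilon^d).$$
The box is chosen for the following evident property.

> $(*)$ For small $\varepsilon$, a given nonzero affine function $c_0+c_1x_1+\dots+c_dx_d$ has, at each corner, the sign of its first nonzero term.

So for any finite set of hyperplanes, each corner stays in one chamber once $\varepsilon$ is small. Hence $\Delta g$ does not depend on small $\varepsilon$, and $\Delta$ respects identities that hold almost everywhere. Clearly $\Delta$ is linear and $\Delta g=\Delta g_{v_0}$.

**Lemma 3 (thin box).** *If $g$ is constant on the chambers of a finite set $\mathcal H$ of hyperplanes and $\Delta g\ne0$, then each of $L_0,\dots,L_{d-1}$ is an intersection of members of $\mathcal H$.*

*Proof.* For each $k=1,\dots,d$, some $H_k\in\mathcal H$ separates two corners that differ only in $s_k$, since otherwise the terms of $\Delta g$ cancel in pairs. By $(*)$, the equation of $H_k$ has the form $c_kx_k+\dots+c_dx_d=0$ with $c_k\ne0$. These equations form a triangular system, so
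$$H_k\cap\dots\cap H_d=\{x_k=\dots=x_d=0\}=L_{k-1}.\qquad∎$$

**Proof of Theorem 1(a).** The chambers on which $f\neq0$ are bounded and convex. Triangulating their closures writes $f$ as a combination of indicator functions of simplices, with values of $f$ as coefficients. Let $S$ be the set of vertices used. Number the points of $S$ so that those in $V(f)$ come first.

Call a simplex with vertices in $S$ *reduced* if, for each nonempty face $F$ (including the simplex itself), the first point of $S\cap\operatorname{aff}F$ is a vertex of $F$.

*Step 1: straighten.* Suppose $T$ is not reduced. Then for some face $F$ there is a point $p\in S\cap\operatorname{aff}F$ that precedes all vertices of $F$. The barycentric coordinates of $p$ vanish at the vertices outside $F$. So Lemma 2 writes $[T]$ as a signed sum of simplices, each with a smaller sum of vertex numbers. This process terminates. Collecting terms, we obtain
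$$f=\sum_T\alpha_T[T]\tag{1}$$
with distinct reduced simplices $T$ and nonzero coefficients $\alpha_T$. The coefficients are integers if $f$ is integer-valued.

*Step 2: read off a coefficient.* Fix $T$ in (1). List its vertices $v_0,\dots,v_d$ from last to first, and form the corresponding $L_k$ and $\Delta$. Since $T$ is reduced, $v_k$ is the first point of $S\cap L_k$.

Only the corner with $s=(1,\dots,1)$ lies in $T$, so $\Delta[T]=1$. Now let $T'$ be any reduced simplex with $\Delta[T']\ne0$. By Lemma 3, applied to the facet hyperplanes of $T'$, each $L_k$ is the affine hull of a face of $T'$ (for $k=d$ this is trivial). Since $T'$ is reduced, each $v_k$ is a vertex of $T'$, so $T'=T$. Applying $\Delta$ to (1) therefore gives
$$\Delta f=\alpha_T.\tag{2}$$

*Step 3: conclude.* Hyperplanes parallel to a common line cannot intersect in the single point $L_0$. So by Lemma 3, $\Delta$ vanishes on line-cones. But $\Delta f_{v_0}=\Delta f=\alpha_T\ne0$, and hence $v_0\in V(f)$. The other vertices of $T$ precede $v_0$, so they lie in $V(f)$ too. ∎

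**Proof of Theorem 1(b)** (as in [ABR]). Suppose $f=\sum\alpha_T[T]$ and $v$ is a vertex of no $T$. The tangent cone of each $T$ at $v$ is then empty or a line-cone. Since $f_v=\sum\alpha_T[T]_v$, we get $v\notin V(f)$. ∎

## 3. Comparison, and a formula for the coefficients

The proof in [ABR] passes to polyhedral functions on lower-dimensional flats. In the numbering of the arXiv version, it needs:

1. signed sections along oriented hyperplanes, defined by one-sided limits, and the fact that they are again polyhedral functions;
2. the facts that signed sections commute with tangent cones and preserve combinations of line-cones, which give their Lemma 3;
3. an induction on the dimension showing that a nonzero $f$ has an algebraic vertex to serve as an apex (their Corollary 4);
4. pyramid functions over signed sections, and the identity that recovers $f$ from them;
5. a second induction on the dimension to assemble the expansion.

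The proof above has no need for items 1, 2, 3 and 5. Of item 4, only the classical case of a single simplex remains. In their place are a triangulation of convex polytopes, a numbering of a finite set, and Lemma 3. One can regard $\Delta$ as a $d$-fold signed section, but writing it as a finite sum of values makes a theory of sections unnecessary. The same lemma both isolates a coefficient and annihilates line-cones. We never have to define or examine a face of the non-convex object.

The argument also identifies the expansion. For a reduced simplex $T$, let $\Delta_T$ be the box sum of Step 2.

**Corollary 4.** *Let $f$ be a polyhedral function with bounded support, and let $S\supseteq V(f)$ be a finite set, numbered in any way. Then $f$ has a unique expansion in the reduced simplices of $S$, namely*
$$f=\sum_{T\text{ reduced}}(\Delta_Tf)\,[T].$$
*In particular, a generalized polytope with $n\geq 1$ algebraic vertices has an expansion as in Theorem 1(a) with at most $\binom{n-1}{d}$ simplices and integer coefficients of absolute value at most $2^{d-1}$.*

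*Proof.* By Theorem 1(a), $f$ has an expansion with vertices in $S$. Steps 1 and 2 work for any numbering, and (2) determines the coefficients. For the last claim take $S=V(f)$. Every reduced simplex has the first point of $S$ as a vertex, which gives the count. Each $\Delta_Tf$ is a difference of two sums of $2^{d-1}$ values in $\{0,1\}$, which gives the bound. ∎

## Appendix. The companion theorems

Nothing above depends on this appendix. It shows that the other two theorems in the introduction of [ABR] also have short proofs from standard tools.

As in [ABR], the *Fourier–Laplace transform* is the linear map $f\mapsto\hat f$ from polyhedral functions to meromorphic functions on $\mathbb C^d$ provided by [Ba, Theorem 8.4]. We use two of its properties. It vanishes on line-cones. For a simplicial cone $C$ with any apex, $\widehat{[C]}(z)=\int_Ce^{\langle z,x\rangle}dx$ wherever the integral converges absolutely.

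Below, a combination of sets means a linear combination of their indicator functions.

**Theorem 5** ([ABR, Theorems 2′ and 3′]). *Let $f$ be any polyhedral function.*

*(a) If $\hat f=0$, then $f$ is a combination of line-cones and $V(f)=\emptyset$. In general, $v\in V(f)$ if and only if $\widehat{f_v}\ne0$.*

*(b) The set $V(f)$ is finite, and $f-\sum_{v\in V(f)}f_v$ is a combination of line-cones.*

*(c) Whenever $f$ is written as a combination of line-cones and simplicial cones, each point of $V(f)$ is the apex of one of the simplicial cones.*

*If $f$ is integer-valued, the combinations in (a) and (b) can be taken with integer coefficients.*

*Proof.* We first put $f$ in a normal form, by steps that preserve integrality of the coefficients.

The indicator function of a chamber is a product $h_1\cdots h_m$, where $h_i=[\{a_i>0\}]$ and the $a_i$ are nonconstant affine functions. Suppose their linear parts are dependent. Then some nontrivial combination $\sum c_ia_i$ is a constant $\le0$, and so
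$$\prod_{c_i\ge0}h_i\prod_{c_i<0}(1-h_i)=0.$$
This relation, used by Varchenko and Gelfand [VG], expresses $h_1\cdots h_m$ through shorter products. Hence $f$ is a combination of products with independent linear parts. These are line-cones when $m<d$ and simplicial cones when $m=d$.

Choose a vector $\xi$ orthogonal to no edge of these simplicial cones. Substituting $h_i=1-(1-h_i)$ reverses one edge of a simplicial cone, at the cost of a sign and a line-cone. This is the usual flipping device [La], also used in [ABR]. We arrive at $f=g+r$, where $r$ is a combination of line-cones and $g$ is a combination of simplicial cones all of whose edge directions $w$ satisfy $\langle\xi,w\rangle<0$.

(a) The function $g(x)e^{\langle\xi,x\rangle}$ is integrable, and its Fourier transform is $y\mapsto\hat f(\xi+iy)$. If $\hat f=0$, uniqueness of the Fourier transform on $L^1$ gives $g=0$, so $f=r$. Tangent cones of line-cones are empty or line-cones, so $V(f)=\emptyset$. Applying the same argument to $f_v$, for general $f$, shows that $\widehat{f_v}=0$ implies $v\notin V(f)$. The converse holds because the transform vanishes on line-cones.

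(b) The identity $\hat f=\sum_v\widehat{f_v}$ holds for a line-cone, where all terms vanish. It holds for a simplicial cone, where only the apex contributes. By the normal form it holds for every $f$, with finitely many nonzero terms. By (a), these are the terms with $v\in V(f)$. Now apply (a) to $f-\sum_{v\in V(f)}f_v$.

(c) If $v$ is the apex of none of the simplicial cones, then the tangent cone at $v$ of every term is empty or a line-cone. So $v\notin V(f)$. ∎

## References

[ABR] A. Akopyan, I. Bárány, S. Robins, *Algebraic vertices of non-convex polyhedra*, Adv. Math. 308 (2017), 627–644. arXiv:1508.07594.

[Al] T. Alekseyevskaya, *Bases in systems of simplices and chambers*, arXiv:math/9707218.

[Ba] A. Barvinok, *Integer Points in Polyhedra*, European Mathematical Society, Zürich, 2008.

[BD] F. Brown, C. Dupont, *Positive geometries and canonical forms via mixed Hodge theory*, arXiv:2501.03202.

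[BV] M. Brion, M. Vergne, *Arrangement of hyperplanes I: Rational functions and Jeffrey–Kirwan residue*, Ann. Sci. École Norm. Sup. (4) 32 (1999), 715–741. arXiv:math/9903178.

[Ga] A. Gaifullin, *Generalization of Sabitov's theorem to polyhedra of arbitrary dimensions*, Discrete Comput. Geom. 52 (2014), 195–220.

[GPSS] N. Gravin, D. V. Pasechnik, B. Shapiro, M. Shapiro, *On moments of a polytope*, Anal. Math. Phys. 8 (2018), 255–287. arXiv:1210.3193.

[La] J. Lawrence, *Polytope volume computation*, Math. Comp. 57 (1991), 259–271.

[Sz] A. Szenes, *Iterated residues and multiple Bernoulli polynomials*, Internat. Math. Res. Notices 1998, no. 18, 937–956. arXiv:hep-th/9707114.

[VG] A. N. Varchenko, I. M. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987), 255–270.
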